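\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\def\X{\mathcal X}
\def\Y{\mathcal Y}
\def\D{\mathcal D}
\def\M{\mathcal M}
\def\F{\mathcal F}
\def\GG{\mathcal G}
\def\G{\Gamma}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\P{\mathbf P}
\def\gg{\mathfrak g}
\def\sg{\mathfrak s}
\def\qg{\mathfrak q}
\def\om{\omega}
\def\eps{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Uniform equidistribution and negative divisors]{Uniform equidistribution of totally geodesic submanifolds and linear volume bounds for negative curves and exceptional divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

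\begin{abstract}
We prove that an exceptional totally geodesic divisor in a compact Hermitian locally symmetric space $X$ of the noncompact type has volume at most $c\vol(X)$, where $c$ depends only on the dimension. Linear growth is optimal. This follows from an equidistribution theorem which is uniform over all lattices. For quotients of the $2$-ball we also prove an explicit inequality of Miyaoka type. It shows that a totally geodesic curve of negative self-intersection has geometric genus at most $19c_2(X)$ and self-intersection greater than $-19c_2(X)$.
\end{abstract}

\maketitle

\section{Introduction}

The Bounded Negativity Conjecture predicts that the self-intersections of the irreducible curves on a smooth complex projective surface are bounded below. Totally geodesic curves on locally symmetric surfaces are a natural test case. For a quaternionic Hilbert modular surface $X$, Bauer et al.~\cite[Prop.~3.5]{Bal} deduced from Miyaoka's inequality~\cite{Mi} that a Shimura curve with $C^2<0$ has genus at most $3c_2(X)+1$ and satisfies $C^2\geq-6c_2(X)$. They left open the existence of such a bound on ball quotients~\cite[Remark~3.7]{Bal}.

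M\"oller and Toledo~\cite{MT} and Koziarz and Maubon~\cite{KM} then showed that each ball quotient surface carries only finitely many negative totally geodesic curves. In every dimension $n\geq2$, \cite[Theorem~1.1]{KM} gives the finiteness of exceptional totally geodesic divisors. These proofs apply Ratner's theory to a fixed $X$, and they do not bound the divisors in terms of the invariants of $X$. Our purpose is to give such bounds.

For a divisor $D$ in a closed Hermitian locally symmetric space $X$ of the noncompact type and of dimension $n$, put $\vol(X)=K_X^n$ and $\vol(D)=D\cdot K_X^{n-1}$. We call $D$ \emph{negative} if $D^2\cdot K_X^{n-2}<0$. Exceptional divisors are negative (Fact~\ref{self}). The Picard number of $X$ is denoted by $\rho(X)$.

\begin{theo}\label{main}
For each $n\geq2$ there is a constant $A_n$ with the following property. If $X$ is any closed Hermitian locally symmetric space of the noncompact type of dimension $n$, then every negative irreducible totally geodesic divisor $D\subset X$ satisfies
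$$
\vol(D)\leq A_n\vol(X)\qquad\text{and}\qquad D^2\cdot K_X^{n-2}\geq-A_n\vol(X).
$$
The number of these divisors is at most $A_n^{\rho(X)}\vol(X)$.
\end{theo}

The two displayed bounds have the optimal order in every dimension, see Remark~\ref{optimal}. For quotients of the $2$-ball a different argument gives explicit constants, and settles the question of~\cite{Bal}.

\begin{theo}\label{surfaces}
Let $X$ be a smooth compact quotient of the $2$-ball and $C\subset X$ a reduced curve with totally geodesic components. If $K_X\cdot C\geq19K_X^2$, then
$$
C^2\ \geq\ \frac{(K_X\cdot C)^2}{3K_X^2}-\frac23\,K_X\cdot C .
$$
Consequently, an irreducible totally geodesic curve with $C^2<0$ has geometric genus at most $19c_2(X)$ and satisfies $C^2>-19c_2(X)$. There are fewer than $19\cdot5^{\rho(X)-1}c_2(X)$ such curves.
\end{theo}

These constants carry over to the arithmetic lattices of type I, those defined by a Hermitian form over a CM field.

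\begin{coro}\label{typeI}
Let $X$ be a smooth compact quotient of the $n$-ball by a lattice of type~I, and $L=K_X/(n+1)$. If $D$ is a reduced divisor with totally geodesic components and $D\cdot L^{n-1}>57L^n$, then
$$
D^2\cdot L^{n-2}\ \geq\ \frac{(D\cdot L^{n-1})^2}{3L^n}-2D\cdot L^{n-1}.
$$
In particular $\vol(D)\leq\frac{57}{n+1}\vol(X)$ if $D$ is negative.
\end{coro}

Theorem~\ref{main} comes from an equidistribution statement in which the lattice is allowed to vary. Let $\X=G/K$ be a symmetric space of the noncompact type, with $G={\rm Isom}_0(\X)$ and base point $o$. Let $\Y\ni o$ be a proper complete totally geodesic submanifold of positive dimension without Euclidean factor, and let $S<G$ be its stabilizer. We say that $\Y$ is \emph{maximal} if $\X$ is the only complete connected totally geodesic submanifold strictly containing it. As in~\cite{KM}, $\Y$ is a \emph{factor} if its inclusion extends to a totally geodesic isometric embedding of $\Y\times\R$. We normalize the Haar measures of $G$ and $S$ so that they project to the volume measures of $\X$ and $\Y$.

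Let $\G<G$ be a torsion-free lattice and $X=\G\backslash\X$. A closed totally geodesic submanifold \emph{of kind} $\Y$ is the image in $X$ of some $g\Y$ such that $\G\cap gSg^{-1}$ is a lattice in $gSg^{-1}$. It may be singular. Let $Y$ be a finite union of such submanifolds. The cosets $gS$ for which $g\Y$ lifts a component of $Y$ form a locally finite family. Let $\tilde m$ be the sum of their Haar measures. It descends to an $S$-invariant measure $m$ on $\G\backslash G$ of total mass $\vol(Y)$. For $x=\G g$, the measure
$$
m_x=(g^{-1})_*\tilde m
$$
on $G$ describes $Y$ as seen from $x$.

\begin{theo}\label{equi}
Assume that $\Y$ is maximal. Let $\varphi,\psi\in C_c(G)$ with $\int\psi=1$, and let $\eps>0$. There is a number $M$, independent of $\G$ and $Y$, such that if $\vol(Y)\geq M\vol(X)$, then
$$
m_x(\psi)>0\qquad\text{and}\qquad\Bigl|\frac{m_x(\varphi)}{m_x(\psi)}-\int_G\varphi\Bigr|<\eps
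$$
for all $x$ outside a set of $m$-measure at most $\eps\vol(Y)$.
\end{theo}

No arithmeticity, spectral gap or lower bound on the injectivity radius is assumed. The statement is local, since it does not compare the densities of $Y$ in distant parts of $X$. For divisors, the Hodge index theorem provides this comparison. Write $\mu_D$ and $\mu_X$ for the normalized volume measures of $D$ and $X$.

\begin{coro}\label{sharp}
Let $\X$ be Hermitian of dimension $n\geq2$, and either irreducible or the bidisc. Let $\D\subset\X$ be a totally geodesic divisor which is not a factor, and let $\eps>0$. There is a number $M$ with the following property. For every torsion-free uniform lattice $\G$ and every reduced divisor $D\subset X$ with components of kind $\D$ and $\vol(D)\geq M\vol(X)$,
$$
(1-\eps)\frac{\vol(D)^2}{\vol(X)}\leq D^2\cdot K_X^{n-2}\leq\frac{\vol(D)^2}{\vol(X)},
$$
and $|\mu_D(f)-\mu_X(f)|\leq\eps$ for every $1$-Lipschitz function $f:X\to[-1,1]$.
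\end{coro}

\begin{rema}
The idea of deducing positivity of self-intersections from equidistribution is that of~\cite{KM,MT}. The effective theorems of~\cite{EMV,Wi} give rates, but they concern congruence quotients and rely on a spectral gap. Hu and Zhang~\cite{HZ} recently bounded, linearly in the volume, the number of maximal complex totally geodesic submanifolds of a \emph{non-arithmetic} ball quotient. Their method does not apply to arithmetic lattices.

Our proof of Theorem~\ref{equi} combines three known tools: limits of randomly rooted objects with the mass transport principle~\cite{AL,ABB}, Ratner's shearing argument~\cite{Ra} in the form presented in~\cite{Ei}, and a Margulis function~\cite{EM}. The proof of Theorem~\ref{surfaces} modifies the cotangent bundle along the curve with a fractional weight, as Miyaoka does in~\cite{Mi}, and then uses Bogomolov's instability theorem. It ends with a Wronskian along the geodesic foliation. A Wronskian is used in the same way in~\cite{HZ}, where it comes from a Galois conjugate of the lattice. Ours comes from the destabilizing subsheaf.
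\end{rema}

\begin{rema}
The constants $A_n$ and $M$ are obtained by compactness and are not effective. We do not claim that the number $19$, or the bounds on the number of divisors, are optimal. Nothing is proved here about curves which are not totally geodesic.
\end{rema}

\section{Preliminary results}

Let $H<S$ be the connected group generated by the transvections along $\Y$. It is semisimple, with finite center and no compact factor. We have $S=H(S\cap K)$, so $S$ is unimodular, and its Lie algebra $\sg$ is stable under the Cartan involution at $o$. Write $\gg=\sg\oplus\qg$, where $\qg$ is the Killing orthogonal of $\sg$. It is $\Ad(S)$-invariant. We give $\gg$ the Euclidean norm defined by the Cartan involution.

We use the following results of Koziarz and Maubon~\cite[Facts~2.2--2.5]{KM}.
\begin{itemize}
\item[(a)] $\Y$ is not a factor if and only if $Z_G(H)\subset K$, if and only if $\Y$ is the only totally geodesic orbit of $H$.
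\item[(b)] In that case, the Lie algebra of any connected Lie subgroup of $G$ containing $H$ is stable under some Cartan involution (see the proof of their Fact~2.3).
\item[(c)] There are finitely many kinds in a given $\X$.
\item[(d)] If a totally geodesic divisor $\D$ is a factor, then $\X$ is the product of $\D$ and a disc. In the bidisc, the other totally geodesic divisors are the graphs of automorphisms of the disc.
\end{itemize}

\begin{fact}\label{max}
Assume that $\Y$ is maximal. Then $H$ fixes no nonzero vector of $\qg$, and $G$ is the only closed subgroup containing $H$ whose Lie algebra is not contained in $\sg$.
\end{fact}

\begin{proof}
Since $\X$ has no Euclidean factor, $\Y$ is not a factor. By (a), $Z_G(H)$ fixes $\Y$ pointwise, so it lies in $S$. This proves the first claim.

Let $G'\supset H$ be closed and connected. By (b), its Lie algebra is stable under the Cartan involution at some point $p$, and $G'p$ is totally geodesic. The distance to $G'p$ is $H$-invariant, hence constant on $\Y$. The projection of $\Y$ to $G'p$ is therefore a totally geodesic orbit of $H$~\cite[II.2.12]{BH}, and it equals $\Y$ by (a). By maximality, either $G'p=\Y$ and $G'\subset S$, or $G'p=\X$. In the second case $G'$ contains all the transvections at $p$, so $G'=G$.
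\end{proof}

\begin{fact}\label{divmax}
In a Hermitian $\X$, a totally geodesic divisor $\D\ni o$ which is not a factor is maximal.
\end{fact}

\begin{proof}
Otherwise $T_o\D\oplus\R v$ is a Lie triple system for some unit normal vector $v$. For $u\in T_o\D$, the skew operator $R(u,Ju)$ preserves this space and $T_o\D$, so it kills $v$. The bisectional curvature of $(u,v)$ thus vanishes. It is the sum of the nonpositive sectional curvatures of $(u,v)$ and $(u,Jv)$, so $[u,v]=0$. Hence $v$ centralizes $H$, contrary to (a).
\end{proof}

The next fact is a standard contraction estimate, compare~\cite{EM}.

\begin{fact}\label{contract}
If $\Y$ is maximal, there are $\beta>0$ and a symmetric compactly supported probability measure $\theta$ on $H$ such that
$$
\int|\Ad(h)w|^{-\beta}\,d\theta(h)\leq\tfrac12|w|^{-\beta}\qquad\text{for all }w\in\qg\setminus\{0\}.
$$
\end{fact}

\begin{proof}
Let $(a_t)$ be a one-parameter group of transvections of $H$ through $o$, nontrivial in every simple factor. Let $\pi^+$ be the orthogonal projection of $\qg$ onto the subspace expanded by $a_t$, $t>0$. For $|w|=1$, the analytic function $k\mapsto\pi^+\Ad(k)w$ on $K_H=K\cap H$ is not identically zero. Indeed, $H=P^-K_H$ for a parabolic subgroup $P^-$ preserving $\ker\pi^+$, so otherwise the $H$-module generated by $w$ would lie in $\ker\pi^+$. Having determinant one, $a_t$ would act trivially on this module, and so would $H$. This is excluded by Fact~\ref{max}.

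By compactness, the measure of $\{k:|\pi^+\Ad(k)w|<\delta\}$ tends to $0$ with $\delta$, uniformly in $w$. Hence $\int\log|\Ad(a_tk)w|\,dk\geq1$ for all unit $w$ if $t$ is large, and likewise for $a_{-t}$. Let $\theta_0=dk*\frac12(\delta_{a_t}+\delta_{a_{-t}})*dk$. Then $\int|\Ad(h)w|^{-\beta}d\theta_0\leq1-\beta+O(\beta^2)$ for $|w|=1$. Fix $\beta$ small and take a convolution power of $\theta_0$.
\end{proof}

The notation $m$, $m_x$ makes sense for every left $\G$-invariant Radon measure $\tilde m$ on $G$. For Haar measure, $m_x$ is Haar measure.

\begin{fact}[Mass transport]\label{transport}
For two such measures and any Borel function $F\geq0$ on $(\G\backslash G)\times G$,
$$
\iint F(x,g)\,dm'_x(g)\,dm(x)=\iint F(xg,g^{-1})\,dm_x(g)\,dm'(x).
$$
\end{fact}

\begin{proof}
Both sides are the integral of $F(\G h,h^{-1}h')$ over $\G\backslash(G\times G)$ for the measure induced by $\tilde m\otimes\tilde m'$.
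\end{proof}

In the Hermitian case, let $\om$ be the invariant K\"ahler--Einstein form representing $c_1(K_X)$. We measure volumes with $\om^n$ and $\om^{n-1}$. Let $D$ be a reduced divisor with components of kind $\D$. Two distinct lifts of components of $D$ are transverse wherever they meet, since a totally geodesic submanifold is determined by one tangent space. On each lift, consider the sum of its intersections with the other lifts. This defines an effective divisor $R$ on the normalization $\tilde D$ of $D$. We put $\iota(D)=\int_R\om^{n-2}$.

\begin{fact}\label{self}
Assume that $X$ is compact. There is a constant $b$ depending only on $\D$, with $b=0$ if $\D$ is a factor, such that
$$
D^2\cdot K_X^{n-2}=\iota(D)-b\vol(D).
$$
Moreover, every exceptional divisor of $X$ is negative.
\end{fact}

\begin{proof}
The pull-back of $\mathcal O(D)$ to $\tilde D$ is the normal bundle twisted by $R$. The curvature form of the normal bundle of $\D$ is $S$-invariant, so its product with $\om^{n-2}$ is $-b\,\om^{n-1}$ for a constant $b$. For a factor, this bundle is flat by (d).

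For the last claim, cut an exceptional divisor by $n-2$ general members of a very ample multiple of $K_X$, as in~\cite{KM}. The result is a contractible curve on a smooth surface, and it has negative self-intersection by Grauert's criterion~\cite{Gr}.
\end{proof}

\section{Proofs}

\subsection{The main ingredient}\label{ingredient}\hfill

\medskip

In this subsection and the next, $\Y$ is maximal. Let $|g|$ be the distance from $g$ to $e$ for a left-invariant Riemannian metric on $G$, and $B_r=\{|g|<r\}$. For some $a_0$, the ball $B_r$ is covered by $O(e^{a_0r})$ sets of diameter less than $1$. Fix $a>2a_0$ and put $W(g)=e^{-a|g|}$. This function is integrable on $G$ and on $S$.

Let $\M$ be the space of Radon measures $\nu$ on $G$ with $\nu(W)=1$. The map $\nu\mapsto W\nu$ identifies it with the Polish space of probability measures on $G$, with the weak topology. Put
$$
\varrho(\nu,g)=\int W(g^{-1}h)\,d\nu(h),\qquad\nu\cdot g=\varrho(\nu,g)^{-1}(g^{-1})_*\nu .
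$$
Since $e^{-a|g|}\leq W(g^{-1}h)/W(h)\leq e^{a|g|}$, the function $\varrho$ is continuous and lies between the same bounds, and this is a continuous right action of $G$ on $\M$. We consider Borel probability measures $\P$ on $\M$ such that, for every Borel function $F\geq0$,
\begin{equation}\label{MT}
\iint F(\nu,g)\,d\nu(g)\,d\P(\nu)=\iint\frac{F(\nu\cdot g,g^{-1})}{\varrho(\nu,g)}\,d\nu(g)\,d\P(\nu).
\end{equation}

\begin{theo}\label{rigid}
Suppose that $\P$ is $S$-invariant, satisfies~\eqref{MT}, and that $\nu(S)=0$ almost surely. Then almost every $\nu$ is a Haar measure of $G$.
\end{theo}

\begin{proof}
Fix a one-parameter unipotent subgroup $U=(u_t)$ of $H$ which projects nontrivially to every simple factor.

\smallskip
\emph{Step 1. If $\P(A)>0$, there are arbitrarily small $w\in\qg$, not fixed by $U$, such that $\nu$ and $\nu\cdot\exp w$ both lie in $A$ for some $\nu$.}

Let $A'$ be a Borel set and $r>0$. Let $A_0$ be the set of $\nu\in A'$ such that $\nu\{g\in B_r:\nu\cdot g\in A'\}=0$. For any $\nu$, the set $E=\{g:\nu\cdot g\in A_0\}$ is $\nu$-null, because $\nu(E\cap gB_r)=0$ for each $g\in E$. Applying~\eqref{MT} to $1_{A_0}(\nu)W(g)$ gives $\P(A_0)=0$. Since $\nu(S)=0$, it follows that for almost every $\nu\in A'$ there are $g\notin S$ arbitrarily close to $e$ with $\nu\cdot g\in A'$.

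The action of $S$ on $L^1(\P)$ is strongly continuous. So if $O$ is a small ball around $e$ in the identity component $S_0$, the set
$$
A'=\bigl\{\nu:\ |\{s\in O:\nu\cdot s\in A\}|>\tfrac34|O|\bigr\}
$$
has positive measure. Choose $\nu$ and $g$ as above for this set, and write $g=\exp(w)s_0$ with $w\in\qg\setminus\{0\}$ and $s_0\in S_0$ both small. If $s_0$ is small enough, $\nu\cdot\exp(w)s\in A$ for more than half of the $s\in O$. Hence, for a set of $s\in O$ of positive measure, $A$ contains both $\nu\cdot s$ and
$$
\nu\cdot\exp(w)s=(\nu\cdot s)\cdot\exp(\Ad(s^{-1})w).
$$
The $s\in S_0$ for which $\Ad(s^{-1})w$ is fixed by $U$ form an analytic subset. It is proper: otherwise $U$, and hence $H$, would act trivially on the $H$-module generated by $w$, contrary to Fact~\ref{max}. So we can choose $s$ outside it.

\smallskip
\emph{Step 2. $\P$ is $G$-invariant.}

By the ergodic theorem, for almost every $\nu$ the averages $\frac1T\int_0^T\delta_{\nu\cdot u_t}\,dt$ converge weakly to a probability measure $\P_\nu$, and $\P=\int\P_\nu\,d\P(\nu)$. By the Mautner phenomenon~\cite{Mo}, the $U$-invariant vectors of $L^2(\P)$ are $H$-invariant. Hence almost every $\P_\nu$ is $H$-invariant.

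Suppose that $\P_\nu$ fails to be $G$-invariant on a set of positive measure. By the theorems of Lusin and Egorov, this set contains a compact set $A$ of positive measure on which $\P_\nu$ is $H$-invariant and continuous in $\nu$, and on which the averages converge uniformly. Step~1 gives $\nu_j\in A$ and $w_j\to0$ in $\qg$, not fixed by $U$, with $\nu_j'=\nu_j\cdot\exp w_j\in A$. We may assume that $\nu_j\to\nu\in A$, and then $\nu_j'\to\nu$.

The polynomials $t\mapsto\Ad(u_{-t})w_j\in\qg$ are nonconstant and of bounded degree. Let $T_j>0$ be the first time at which the norm equals $1$. Then $T_j\to\infty$. After extraction, $q_j(\tau)=\Ad(u_{-\tau T_j})w_j$ converges uniformly on $[0,1]$ to a polynomial $q$ with $q(0)=0$ and $|q(1)|=1$.

Consider the measures $\int_0^1\delta_{(\tau,\,\nu_j\cdot u_{\tau T_j})}\,d\tau$ on $[0,1]\times\M$, and the same measures for $\nu_j'$. By the choice of $A$, both sequences converge to $d\tau\otimes\P_\nu$. The second measure is the image of the first under $(\tau,y)\mapsto(\tau,y\cdot\exp q_j(\tau))$. Passing to the limit, $d\tau\otimes\P_\nu$ is invariant under $(\tau,y)\mapsto(\tau,y\cdot\exp q(\tau))$.

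The stabilizer of $\P_\nu$ is closed, so it contains $\exp q(\tau)$ for all $\tau\in[0,1]$. For small $\tau>0$, its Lie algebra therefore contains the nonzero vector $q(\tau)\in\qg$. By Fact~\ref{max} the stabilizer is $G$, a contradiction.

\smallskip
\emph{Step 3.} Let $\Theta\geq0$ be a bounded Borel function on $\M$ and let $0\leq\varphi\in C_c(G)$. By~\eqref{MT}, $\int\Theta(\nu)\nu(\varphi)\,d\P=\int J_\varphi\,d\P$, where
$$
J_\varphi(\nu)=\int\Theta(\nu\cdot g)\,\varphi(g^{-1})\,\varrho(\nu,g)^{-1}\,d\nu(g).
$$
For $h\in G$ put $\varphi_h(g)=\varphi(gh)$. The relation $\varrho(\nu,h)\varrho(\nu\cdot h,h^{-1}g)=\varrho(\nu,g)$ gives $J_\varphi(\nu\cdot h)=J_{\varphi_h}(\nu)$. By Step~2, $\int\Theta(\nu)\nu(\varphi)\,d\P=\int\Theta(\nu)\nu(\varphi_h)\,d\P$. As $\Theta$ is arbitrary, $\nu(\varphi)=\nu(\varphi_h)$ almost surely. Letting $\varphi$ and $h$ range over countable dense sets, we see that almost every $\nu$ is right invariant.
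\end{proof}

\subsection{Proof of Theorem~\ref{equi}}\hfill

\medskip

Let $\G$ and $Y$ be given, and let $Z\subset\G\backslash G$ be the support of $m$. Probabilities and expectations $\mathbb E$ refer to $m/\vol(Y)$. The letter $c$ denotes positive constants independent of $\G$ and $Y$. Put $N(x)=m_x(W)$.

\smallskip
\emph{Tightness.} By Fact~\ref{transport},
$$
\mathbb E\,\frac{m_x(B_r)}{m_x(B_1)}=\mathbb E\int_{B_r}\frac{dm_x(g)}{m_x(gB_1)}\leq c\,e^{a_0r},
$$
because a set of diameter less than $1$ contributes at most $1$ to the inner integral. Hence $N$ is almost surely finite, and $\nu_x=m_x/N(x)\in\M$ satisfies
\begin{equation}\label{tight}
\mathbb E\,\nu_x(W^{1/2})\leq c .
\end{equation}
The sets $\{\nu:\nu(W^{1/2})\leq T\}$ are compact in $\M$. We have $\nu_{xg}=\nu_x\cdot g$ and $N(xg)=\varrho(\nu_x,g)N(x)$. So the law of $\nu_x$ is $S$-invariant. It satisfies~\eqref{MT}, by Fact~\ref{transport} applied to $F(\nu_x,g)/N(x)$.

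\smallskip
\emph{The local mass is large.} Let $Z_T=\{x\in Z:m_x(B_2)\leq T\}$. Fact~\ref{transport}, for $m$ and Haar measure, gives
$$
m(Z_T)\,|B_1|=\int_{\G\backslash G}m_y\{g\in B_1:yg\in Z_T\}\,dy\leq T\vol(X).
$$
Indeed, if $yg\in Z_T$ for one $g\in B_1$, then $m_y(B_1)\leq m_{yg}(B_2)\leq T$. Therefore
\begin{equation}\label{large}
{\rm Prob}(N\leq T)\leq c\,T\vol(X)/\vol(Y).
\end{equation}

\smallskip
\emph{The sheets do not cluster.} Fix $\eta>0$ such that $w\mapsto\exp(w)S$ is an open embedding of $\{w\in\qg:|w|<\eta\}$ into $G/S$. For $x\in Z$ put
$$
I_x=\{w\in\qg:0<|w|<\eta,\ x\exp w\in Z\},\qquad\Psi(x)=\sum_{w\in I_x}|w|^{-\beta},
$$
with $\beta$ and $\theta$ as in Fact~\ref{contract}. Each $w\in I_x$ gives a coset $\exp(w)S$ whose contribution to $N(x)$ lies between two positive constants. In particular $\#I_x\leq cN(x)$.

Let $h\in{\rm supp}\,\theta$ and $w'\in I_{xh}$. Then either $\Ad(h)w'\in I_x$, or $|\Ad(h)w'|\geq\eta$, in which case $|w'|$ is bounded below. Consequently
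\begin{equation}\label{step}
N(xh)\leq cN(x),\qquad\Psi(xh)\leq\sum_{w\in I_x}|\Ad(h^{-1})w|^{-\beta}+cN(x).
\end{equation}
Put $f=\log(\Psi+N)$ and $v=\log(1+\Psi/N)$. By~\eqref{step} and the symmetry of $\theta$, the increments $\Delta f=f(xh)-f(x)$ and $\Delta v=v(xh)-v(x)$ are bounded by $c$. By Jensen's inequality and Fact~\ref{contract}, there is a constant $T_0$ such that
$$
\int\Delta f\,d\theta(h)\leq\log\frac{\Psi(x)/2+cN(x)}{\Psi(x)+N(x)}\leq\log\frac34\qquad\text{if }v(x)\geq T_0 .
$$
For $T\geq T_0$, let $\chi$ be $0$ on $[0,T]$, $1$ on $[2T,\infty)$ and affine in between. The involution $(x,h)\mapsto(xh,h^{-1})$ preserves $m\otimes\theta$ and changes the sign of $\Delta f$. Hence
$$
\mathbb E\int\chi(v(x))\,\Delta f\,d\theta=-\frac12\,\mathbb E\int\bigl(\chi(v(xh))-\chi(v(x))\bigr)\Delta f\,d\theta\geq-\frac cT .
$$
The left side is at most $\log(3/4)\,{\rm Prob}(v\geq2T)$. We obtain
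\begin{equation}\label{cluster}
{\rm Prob}(v\geq2T)\leq c/T .
\end{equation}
For $r<\eta$, let $O_r=\exp(\{w\in\qg:|w|<r\})S$, an open neighborhood of $S$. The cosets in $O_r$ which carry $m_x$ are $S$ and at most $r^\beta\Psi(x)$ others. So
\begin{equation}\label{share}
\nu_x(W1_{O_r})\leq c/N(x)+c\,r^\beta\,\Psi(x)/N(x).
\end{equation}

\smallskip
\emph{Conclusion.} Suppose that the theorem fails along a sequence $(\G_j,Y_j)$ with $\vol(Y_j)/\vol(X_j)\to\infty$. By~\eqref{tight} and Prokhorov's theorem, we may assume that the laws of $\nu_x$ converge to a probability measure $\P$ on $\M$. It is $S$-invariant.

If $F$ is bounded, continuous and supported in the product of $\M$ with a compact set, then both inner integrals in~\eqref{MT} are bounded continuous functions of $\nu$. So $\P$ satisfies~\eqref{MT} for these $F$, and hence for all Borel $F\geq0$.

For $\delta>0$, the set $\{\nu:\nu(W1_{O_r})>\delta\}$ is open. By~\eqref{large}, \eqref{cluster} and~\eqref{share}, its $\P$-measure is $O(1/\log(1/r))$ as $r\to0$. Thus $\nu(S)=0$ almost surely.

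By Theorem~\ref{rigid}, $\P$ is the Dirac mass at the Haar measure belonging to $\M$. The conditions $\nu(\psi)>0$ and $|\nu(\varphi)/\nu(\psi)-\int\varphi|<\eps$ define an open neighborhood of this point. Their probability therefore tends to $1$, a contradiction.\qed

\subsection{Proof of Corollary~\ref{sharp}}\hfill

\medskip

We first treat an arbitrary Hermitian $\X$ of dimension $n\geq2$.

\begin{fact}\label{lower}
Let $\D\ni o$ be a totally geodesic divisor which is not a factor. There is $\kappa>0$, equal to $1$ if $\X$ is irreducible or the bidisc, with the following property. For $0<\eps<1/2$ there is $M$ such that, for all $\G$ and all reduced $D$ of kind $\D$ with $\vol(D)\geq M\vol(X)$,
$$
\iota(D)\geq(1-2\eps)(1-\eps)^2\,\kappa\,\vol(D)^2/\vol(X).
$$
\end{fact}

\begin{proof}
Choose $0\leq\chi\in C_c(\D)$ with $\int\chi\,\om^{n-1}=1$, so that $\int_S\chi(s^{-1}p)\,ds=1$ for all $p\in\D$. Define a function on $G/S$ by
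$$
j(gS)=\int_{\D\cap g\D}\chi\,\om^{n-2}\quad(g\notin S),\qquad j(S)=0 .
$$
By transversality $j$ is continuous away from the base point, so it is lower semicontinuous. Integrating over each $S$-orbit in $Z$ gives
\begin{equation}\label{unfold}
\iota(D)=\int_Z\ \sum_{gS\subset{\rm supp}\,m_x}j(gS)\ dm(x).
\end{equation}
Let $\lambda$ be the quotient measure on $G/S$, and put $\kappa=\int j\,d\lambda$. Since $\D$ is not a factor, its normal space is not $K$-invariant. So some $k\D\neq\D$ with $k\in K$ passes through $o$, and $\kappa>0$.

To compute $\kappa$, consider the current $\Theta=\int[g\D]\,d\lambda$. It is $G$-invariant, hence a smooth form, and our normalizations give $\Theta\wedge\om^{n-1}=\om^n$. Locally, $\Theta$ has the plurisubharmonic potential $\int\log|f_g|\,d\lambda$, where the $f_g$ form a bounded measurable family of equations of the $g\D$ which meet the given open set. This potential is smooth because $\Theta$ is. Restricting it to $\D$ shows that $\Theta|_\D=\int[\D\cap g\D]\,d\lambda$. Thus $\kappa=\int_\D\chi\,\Theta\wedge\om^{n-2}$. If $\X$ is irreducible, $\Theta$ is a multiple of $\om$. The same holds for the diagonal of the bidisc, by symmetry between the two factors. In both cases $\Theta=\om$ and $\kappa=1$.

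By lower semicontinuity, there is $0\leq\varphi\in C_c(G)$ with $\int_S\varphi(gs)\,ds\leq j(gS)$ for all $g$ and $\int\varphi\geq(1-\eps)\kappa$. Choose $0\leq\zeta\in C_c(B_\eps)$ with $\int\zeta=1$, and put $\psi(h)=\int\zeta(g)\zeta(gh)\,dg$. By Fact~\ref{divmax} and Theorem~\ref{equi}, if $M$ is large then
$$
m_x(\varphi)\geq(1-2\eps)\,\kappa\,m_x(\psi)
$$
on a set of measure at least $(1-\eps)\vol(D)$. Let $m'$ be the restriction of $m$ to this set, and put $\Phi(y)=m'_y(\zeta)$ for $y\in\G\backslash G$. Fact~\ref{transport} gives
$$
\int\Phi\,dy=m'(Z)\geq(1-\eps)\vol(D),\qquad\int\Phi^2\,dy=\int m'_x(\psi)\,dm'(x).
$$
Since $m'\leq m$, formula~\eqref{unfold} yields
\begin{equation}\label{L2}
\iota(D)\geq\int m_x(\varphi)\,dm'(x)\geq(1-2\eps)\,\kappa\int\Phi^2\,dy .
\end{equation}
The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

Now let $\X$ and $\G$ be as in the corollary. The lower bound follows from Facts~\ref{self} and~\ref{lower}, after decreasing $\eps$ and increasing $M$. The upper bound is the Hodge index theorem.

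Put $\delta=\vol(D)/\vol(X)$. The upper bound says that $\iota(D)\leq(\delta^2+b\delta)\vol(X)$. By~\eqref{L2}, if $M$ is large, the mean of $(\Phi/\delta)^2$ over $\G\backslash G$ is at most $1+O(\eps)$. The mean of $\Phi/\delta$ is at least $1-\eps$. Hence the mean of $(\Phi/\delta-1)^2$ is $O(\eps)$. Let $f$ be as in the statement, lifted to $\G\backslash G$. Then
$$
\int f\Phi\,dy=\iint f(xg^{-1})\zeta(g)\,dg\,dm'(x)=\vol(D)\bigl(\mu_D(f)+O(\eps)\bigr).
$$
It follows that $\mu_D(f)-\mu_X(f)=O(\sqrt\eps)$, with a constant depending only on $\X$.\qed

\subsection{Proof of Theorem~\ref{main}}\label{proofmain}\hfill

\medskip

There are finitely many spaces $\X$ of dimension $n$, and by (c) finitely many kinds of divisors in each. Volumes and intersection numbers are all multiplied by the degree under a finite \'etale cover. So in proving inequalities which are homogeneous in these numbers, we may assume that $\G\subset G$.

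Let $D$ be a reduced divisor with totally geodesic components, and group these by kind. Distinct components have nonnegative intersection against $K_X^{n-2}$. By Fact~\ref{self},
\begin{equation}\label{trivial}
D^2\cdot K_X^{n-2}\geq-b_n\vol(D)
\end{equation}
for a constant $b_n$, and $D$ is not negative if all its lifts are factors. In particular, the lifts of a negative irreducible divisor are not factors.

Assume that no lift of a component of $D$ is a factor. Apply Fact~\ref{lower} to the kind of largest volume, and~\eqref{trivial} to the others. This gives constants $\sigma\in(0,1)$ and $M$, depending only on $n$, such that
\begin{equation}\label{star}
\vol(D)\geq M\vol(X)\quad\Longrightarrow\quad D^2\cdot K_X^{n-2}\geq\sigma\,\frac{\vol(D)^2}{\vol(X)}.
\end{equation}
Together with~\eqref{trivial}, this proves the two inequalities of the theorem.

It remains to count. By the Hodge index theorem, $|P|^2=-P^2\cdot K_X^{n-2}$ is a Euclidean norm on the space of real N\'eron--Severi classes with $P\cdot K_X^{n-1}=0$. This space has dimension $\rho(X)-1$. Write each negative irreducible totally geodesic divisor as
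$$
D_i\equiv\frac{\vol(D_i)}{\vol(X)}K_X+P_i,\qquad\text{so that}\quad|P_i|>\frac{\vol(D_i)}{\sqrt{\vol(X)}}.
$$
The unit sphere is covered by at most $(1+2/\sqrt\sigma)^{\rho(X)-1}$ caps of angular radius $\vartheta=\arcsin\sqrt\sigma$. Let $D$ be the sum of finitely many distinct $D_i$ whose $P_i$ point into one cap. Then $|\sum P_i|>\cos\vartheta\,\vol(D)/\sqrt{\vol(X)}$, that is, $D^2\cdot K_X^{n-2}<\sigma\vol(D)^2/\vol(X)$. By~\eqref{star}, $\vol(D)<M\vol(X)$. Hence
\begin{equation}\label{count}
\sum_i\vol(D_i)<M\,(1+2/\sqrt\sigma)^{\rho(X)-1}\vol(X).
\end{equation}
Each $\vol(D_i)$ is a positive integer, so the theorem follows.\qed

\begin{rema}\label{optimal}
For every $n\geq2$ there is a compact ball quotient $X$ of type I with $b_1(X)>0$~\cite{Ka}. The tangent spaces of its closed totally geodesic divisors are dense, so a nonzero holomorphic $1$-form restricts nontrivially to one of them, say $D$. After a finite cover we may assume that $D$ is embedded~\cite{Be}. Its normal bundle is negative, so it is exceptional~\cite{Gr}. Some class in $H^1(X,\Z)$ is nonzero on $D$. For every large prime $p$, this class defines a cyclic cover of degree $p$ in which the preimage of $D$ is connected. In these covers, $\vol(X)$, $\vol(D)$ and $D^2\cdot K_X^{n-2}$ are all multiplied by $p$. So neither inequality of Theorem~\ref{main} holds with a sublinear function of $\vol(X)$.
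\end{rema}

\subsection{Proof of Theorem~\ref{surfaces}}\hfill

\medskip

Put $L=K_X/3$ and $\ell=L^2$, so that $K_X^2=9\ell$ and $c_2(X)=3\ell$. An irreducible totally geodesic curve of geometric genus $g$ has $L$-degree $g-1$, and the normal bundle of its normalization has degree $1-g$.

View the ball inside $\PP(V)$, where $V$ is a Hermitian space of signature $(2,1)$. The complex geodesics are the traces of projective lines. Those orthogonal to the geodesic $\PP(v^\perp)$ are the lines through its pole $[v]$. In particular, the orthogonal direction varies holomorphically along a totally geodesic curve.

\begin{fact}\label{wronski}
Let $N\subset\Omega^1_X$ be a saturated invertible subsheaf, $\F$ the foliation it defines, and $w=\frac32\ell-N\cdot L$. Then $w\geq0$. If $C_1$ is a reduced union of totally geodesic curves, each orthogonal to $\F$ at its general point, then
$$
L\cdot C_1\leq21w+\tfrac{51}2\ell .
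$$
\end{fact}

\begin{proof}
Let $\pi:P\to X$ be the bundle of tangent lines, and $\xi$ the class of $\mathcal O_P(1)$. We omit $\pi^*$ from the notation. We have $\xi^2=3L\xi-3L^2$ and $K_P=-2\xi+6L$.

For an effective divisor $\Sigma\equiv k\xi+E$ on $P$, with $E$ coming from $X$, put $w(\Sigma)=E\cdot L+\frac32k\ell$. The symmetric powers of $\Omega^1_X$ are semistable with respect to $K_X$, since $X$ is K\"ahler--Einstein. Hence $w(\Sigma)\geq0$, and likewise $w\geq0$.

The tangent lifts of complex geodesics are the leaves of a smooth holomorphic foliation $\GG$ of $P$, with tangent bundle $\mathcal O_P(-1)$.

\smallskip
\emph{No irreducible surface $\Sigma\subset P$ is $\GG$-invariant.} The determinant of the conormal bundle of $\GG$ has class $K_P-\xi=-3(\xi-2L)$. Over the ball, it is the pull-back of the canonical bundle of the space of complex geodesics, which has a $G$-invariant Hermitian metric. An invariant surface maps locally to a curve in that space, so the square of the curvature form vanishes on it. This would give $(\xi-2L)^2\cdot\Sigma=0$. But $(\xi-2L)^2=L^2-L\xi$, and therefore
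$$
(\xi-2L)^2\cdot\Sigma=-w(\Sigma)-\tfrac12k\ell .
$$
This is negative if $k>0$. It is also negative if $k=0$, since $\Sigma$ is then the preimage of a curve.

\smallskip
\emph{A Wronskian.} Over the ball, the Euler sequence embeds $N(1)$ in the trivial bundle with fiber $V^*$. Let $\phi$ be a local generator of $N(1)$. At a regular point of $\F$, the kernel of $\phi$ is the projective line tangent to $\F$. Restrict $\phi$ to a parametrized projective line $t\mapsto[x+t\tau]$, and put
$$
\Lambda=\phi(0)\wedge\phi'(0)\wedge\phi''(0)\in\det V^*.
$$
Multiplying $\phi$ by a function $u$ multiplies $\Lambda$ by $u^3$. A change of parameter multiplies it by the cube of the derivative. Since the canonical bundle of $\PP(V)$ is $\mathcal O(-3)\otimes\det V^*$, we obtain on $P$ a section $\Lambda$ of a line bundle of class $3\xi+K_X-3N$.

This section is not zero. Indeed, take $\tau$ tangent to $\F$, so that $\phi(0)$ kills $x$ and $\tau$. Differentiating $\phi(t)(x+t\tau)=0$ gives $\phi'(0)(x)=0$ and $\phi''(0)(x)=-2\phi'(0)(\tau)$. In a basis $(x,\tau,y)$ of $V$ we get
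$$
\Lambda=\pm2\,\bigl(\phi'(0)(\tau)\bigr)^2\,\phi(0)(y).
$$
If this vanished identically, $\phi'(0)$ would always be proportional to $\phi(0)$, and the leaves of $\F$ would be geodesics. The graph of $\F$ in $P$ would then be a $\GG$-invariant surface.

Along a lift $\PP(v^\perp)$ of a component of $C_1$ we have $\phi(v)=0$. So $\phi$, $\phi'$ and $\phi''$ lie in a plane of $V^*$, and $\Lambda$ vanishes on the tangent lift of $C_1$.

\smallskip
\emph{The degree bound.} The divisor of $\Lambda$ has invariants $k=3$ and $w({\rm div}\,\Lambda)=3\ell+3w$. Let $\Sigma\equiv k\xi+E$ now be its reduction. Both invariants are additive and nonnegative, so $k\leq3$ and $w(\Sigma)\leq3\ell+3w$.

Differentiating local equations of $\Sigma$ along $\GG$ gives a section of $\mathcal O_\Sigma(\Sigma+\xi)$. It does not vanish identically on any component of $\Sigma$, since none is invariant. It vanishes on the tangent lift of $C_1$, which is a union of leaves contained in $\Sigma$. As $L$ is nef on $P$,
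\begin{align*}
L\cdot C_1\leq L\cdot\Sigma\cdot(\Sigma+\xi)&=3k(k+1)\ell+(2k+1)E\cdot L\\
&=(2k+1)\,w(\Sigma)+\tfrac32k\ell\ \leq\ 21w+\tfrac{51}2\ell .\qedhere
\end{align*}
\end{proof}

Let $C$ be as in the theorem and put $\gamma=L\cdot C$. The hypothesis reads $\gamma\geq57\ell$. The singular points $p$ of $C$ are ordinary multiple points, of multiplicities $m_p$ say, and $C^2=-\gamma+\sum m_p(m_p-1)$. Let $\hat X\to X$ be the blow-up of these points. The strict transform $\hat C$ is smooth, and
$$
s:=-\hat C^2=\gamma+\sum m_p\leq C^2+2\gamma .
$$
The inequality to be proved is $C^2\geq\gamma^2/(3\ell)-2\gamma$. So it suffices to show that $\gamma^2\leq3\ell s$. Suppose on the contrary that $\gamma^2>3\ell s$, and put $\alpha=3\ell/\gamma\in(0,1)$.

Let $\Omega$ be the pull-back of $\Omega^1_X$ to $\hat X$. Restricting forms to the direction orthogonal to $C$ gives a surjection from $\Omega|_{\hat C}$ onto a line bundle $Q$ of total degree $\gamma$. By Kawamata's covering lemma~\cite[Theorem~1-1-1]{KMM}, there is a finite Galois cover $f:X'\to\hat X$, with $X'$ smooth, such that $\Delta=\alpha f^*\hat C$ is an integral divisor. Since $\Delta\leq f^*\hat C$, we can form the rank two bundle
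$$
\mathcal E=\ker\bigl(f^*\Omega\longrightarrow f^*Q|_\Delta\bigr).
$$
We divide all intersection numbers on $X'$ by $\deg f$, and omit pull-backs. The formulas for an elementary transformation give $c_1(\mathcal E)=K_X-\alpha\hat C$ and
$$
c_2(\mathcal E)=c_2(X)-\alpha K_X\cdot\hat C+\alpha\deg Q=3\ell-2\alpha\gamma .
$$
Hence
$$
c_1(\mathcal E)^2-4c_2(\mathcal E)=-3\ell+2\alpha\gamma-\alpha^2s=3\ell\Bigl(1-\frac{3\ell s}{\gamma^2}\Bigr)>0 .
$$
By Bogomolov's theorem~\cite{Bo}, there is a saturated invertible subsheaf $\mathcal A\subset\mathcal E$ such that $2\mathcal A-c_1(\mathcal E)$ has positive square and positive degree on every ample class. In particular $(2\mathcal A-c_1(\mathcal E))\cdot L>0$.

The sheaf $\mathcal A$ is the maximal destabilizing subsheaf for every polarization, so it is Galois invariant. At the generic point it therefore comes from a saturated invertible subsheaf $N\subset\Omega^1_X$. Write $C=C_1+C_2$, where $C_1$ consists of the components orthogonal to the foliation defined by $N$. Put $\gamma_i=L\cdot C_i$ and $d=\gamma_1-\gamma_2$.

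The map $N\to Q$ vanishes along $C_1$ and is generically an isomorphism along $C_2$. Away from finitely many points of $X$, the sheaf $\mathcal A$ is thus the pull-back of $N$ twisted by $-\alpha f^*\hat C_2$. So $\mathcal A\cdot L=N\cdot L-\alpha\gamma_2$. With $w$ as in Fact~\ref{wronski},
$$
0<(2\mathcal A-c_1(\mathcal E))\cdot L=\alpha d-2w .
$$
Since $w\geq0$, we have $0<d\leq\gamma$. Fact~\ref{wronski} and $\gamma\geq57\ell$ now give
$$
\gamma+d=2\gamma_1\leq51\ell+42w<51\ell+21\alpha d=\Bigl(1-\frac d\gamma\Bigr)51\ell+\frac d\gamma\,114\ell\leq\gamma+d .
$$
This contradiction proves the inequality.

The inequality implies~\eqref{star} with $M=19$ and $\sigma=1/4$, because $\frac13-\frac2{57}>\frac14$. A negative irreducible totally geodesic curve therefore has $g-1=\gamma<57\ell=19c_2(X)$, and $C^2\geq-\gamma>-19c_2(X)$. Finally, \eqref{count} gives $\sum(g_i-1)<19\cdot5^{\rho(X)-1}c_2(X)$, where the sum is over all these curves, and each $g_i$ is at least $2$.\qed

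\subsection{Proof of Corollary~\ref{typeI}}\hfill

\medskip

We may assume that $n\geq3$. The rational subspaces of signature $(2,1)$ define closed totally geodesic surfaces passing through a dense subset of $X$. There are only countably many proper closed totally geodesic submanifolds of positive dimension. So we can choose a sequence of such surfaces with no subsequence contained in any one of these submanifolds. Let $f_j:X_j\to X$ be their normalizations. Each $X_j$ is a smooth compact quotient of the $2$-ball, and $f_j^*L\equiv K_{X_j}/3$. Put $\ell_j=(f_j^*L)^2$.

By~\cite[Theorem~1.2 and Corollary~1.5]{KM}, the normalized volume measures of these surfaces converge to $\mu_X$, and their normalized classes converge to the class of an invariant form. On the ball this means that
\begin{equation}\label{classes}
f_{j*}[X_j]/\ell_j\longrightarrow L^{n-2}/L^n .
\end{equation}

For large $j$ we have $f_j(X_j)\not\subset D$, and $f_j^*D=\sum n_iC_i$ with totally geodesic curves $C_i$. Each branch of $D$ is transverse to $f_j$. So the $n_i$ are bounded in terms of $D$, and $n_i>1$ only if $f_j(C_i)\subset{\rm Sing}\,D$. Let $\gamma_j'$ be the total $L$-degree of the $C_i$ with $n_i>1$. We claim that $\gamma'_j=o(\ell_j)$.

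For small $r$, a ball of radius $r$ in $X_j$ meets these curves in a bounded number of discs, each of area $O(r^2)$. So their $r$-neighborhood in $X_j$ has volume at least $c\,r^2\gamma_j'$, with $c>0$ independent of $j$ and $r$. This neighborhood maps into the closed $r$-neighborhood of ${\rm Sing}\,D$, whose $\mu_X$-measure is $O(r^4)$. Thus $\limsup\gamma'_j/\ell_j=O(r^2)$, and the claim follows.

Let $C=\sum C_i$. Since $C_i^2\geq-L\cdot C_i$ and the $n_i$ are bounded,
$$
L\cdot C=L\cdot f_j^*D+o(\ell_j),\qquad C^2\leq(f_j^*D)^2+o(\ell_j).
$$
By~\eqref{classes} and the hypothesis, $L\cdot C\geq57\ell_j$ for large $j$. Theorem~\ref{surfaces} gives $C^2\geq(L\cdot C)^2/(3\ell_j)-2L\cdot C$. Divide by $\ell_j$ and let $j\to\infty$.\qed

\end{document}
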